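# A short proof of the 1/2 and 1/3 guarantees for budgeted k-submodular maximization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang (2025) proved that density greedy with one guessed element is a 1/2-approximation for monotone $k$-submodular maximization under a knapsack constraint, and a 1/3-approximation without monotonicity. That proof integrates the multilinear extension along a continuous path from an optimal solution to the greedy solution. We prove both guarantees together, for the same algorithm, using one telescoping sum and the textbook estimate for linear knapsack. The proof starts from the definition of $k$-submodularity and uses no outside result.

## 1. The theorem

Let $V$ be a set of $n$ elements and let $[k]=\{1,\dots,k\}$. A *labeling* is a vector $x\in\{0,1,\dots,k\}^V$. Its *support* is $\{e:x_e\ne0\}$. Write $x\preceq y$ if $y$ agrees with $x$ on the support of $x$. A function $f$ on labelings is *monotone* if $x\preceq y$ implies $f(x)\le f(y)$. It is *$k$-submodular* if
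$$f(x)+f(y)\ \ge\ f(x\sqcap y)+f(x\sqcup y)\qquad\text{for all }x,y.$$
Both operations act coordinatewise. For $i\ne j$ in $[k]$ we have $i\sqcap j=i\sqcup j=0$. In all other cases $\sqcap$ is the minimum and $\sqcup$ is the maximum.

As in [1], we are given a value oracle for a nonnegative $k$-submodular function $f$ with $f(\mathbf 0)=0$, costs $c_e\ge0$, and a budget $B\ge0$. Write $c(X)=\sum_{e\in X}c_e$, and likewise for other weights. A labeling is *feasible* if its support costs at most $B$. Let $\mathrm{OPT}$ be the largest value of a feasible labeling.

If $x_e=0$, let $x[e\to i]$ be $x$ with coordinate $e$ set to $i$, and put
$$\Delta_{e,i}(x)=f(x[e\to i])-f(x),\qquad g_e(x)=\max_{i\in[k]}\Delta_{e,i}(x).$$
In particular, $\Delta_{e,0}(x)=0$.

**Algorithm 1-Guess Greedy.** For every feasible labeling with a one-element support, called the *seed*, perform the following run.

1. Let $x$ be the seed, and mark its element as examined.
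2. While unexamined elements remain, examine one that maximizes $g_e(x)/c_e$. If it fits in the remaining budget, add it to $x$ with a label attaining $g_e(x)$. Otherwise reject it.

Return the best result of these runs, or $\mathbf 0$ if there is no seed. Ties are broken arbitrarily. A ratio with denominator $0$ is read as $+\infty$.

**Theorem 1** (Wang [1, Theorem 1.1]). *1-Guess Greedy makes $O(n^3k^2)$ oracle queries. Its output has value at least $\mathrm{OPT}/2$ if $f$ is monotone, and at least $\mathrm{OPT}/3$ for arbitrary $f$ with $k\ge2$.*

The condition $k\ge2$ in the non-monotone case is implicit in [1], whose proof uses a second label. It is also necessary. For $k=1$ and $n\ge2$, take $f(X)=|X|(n-|X|)$, unit costs and $B=n$. Every run then selects all of $V$ and has value $0$.

## 2. Previous work and what is new

**Known results.** Ward and Živný [2] proved that greedy achieves 1/2 (monotone) and 1/3 (non-monotone) when there is no constraint. Under a knapsack constraint, Tang, Wang and Chan [3] obtained $\frac12(1-e^{-1})$ for monotone $f$. Xiao, Liu, Zhou and Li [4] obtained $\frac12(1-e^{-2})$ and $\frac13(1-e^{-3})$ in the two cases. Zhou, Huang and Wang [5] reached $\frac12-\varepsilon$ and $\frac13-\varepsilon$ with a continuous algorithm. Wang [1] then proved Theorem 1. The ratio 1/2 is optimal in the oracle model as $k\to\infty$ [6]; see [7] for a sharper hardness bound at fixed $k$.

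In 2026, Chen, Chen, Gao, Jiang, Wang and Yang [8] obtained an expected ratio of 1/2 for non-monotone $f$, using a different algorithm that randomizes the labels. Chen, Gao, Jiang and Yang [9] extended this, with loss $\varepsilon$, to a fixed number of knapsacks. We do not reprove these results on randomized algorithms.

**Known proofs.** The analyses in [1, 8, 9] all move a "hybrid" solution from the optimum towards the greedy solution, and account for costs at every step of the way.

- In [1], optimal elements are removed and greedy elements are inserted fractionally, at rates $1/c_e$. This requires the multilinear extension, its first- and second-order properties, and a schedule that keeps the path in the domain. The resulting lemma covers solutions of equal cost. A second lemma handles unequal costs by modifying the instance, and is then applied to a contraction of $f$. The non-monotone case has its own pair of lemmas.
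- The first analysis in [8] balances loss against gain by cost-based deletion of optimal elements. The second is a backward induction on a potential with budget-dependent coefficients. The paper [9] generalizes this potential.

**What is new.** Our contribution is a proof of Theorem 1 in which *the hybrid ignores costs*. We treat rejection as assigning the label $0$, and run the unconstrained hybrid argument through all $n$ elements, rejected ones included. The hybrids need not be feasible. What remains is an inequality about an ordinary knapsack instance, whose profits are the gains that greedy saw. There are no fractional solutions, no exchanges between optimal and greedy elements, no potential function, and no changes to the instance. The two cases of the theorem differ by one inequality. To my knowledge, this proof has not appeared before.

**Credit for the ingredients.** The coordinate-by-coordinate hybrid is that of Ward and Živný [2], in the style of [10]. The knapsack estimate is Dantzig's [11]. Using a guessed valuable element to pay for a lost one goes back to Sahni [12], and our seed is the one chosen in [1]. Recording marginal gains as linear weights is familiar from streaming algorithms [13, 14].

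## 3. Proof of Theorem 1

There are at most $nk$ runs. Each has at most $n$ iterations of $O(nk)$ queries, which gives the query bound.

We use two instances of the defining inequality. Applying it to the pair $x[e\to i],\,y$ and to the pair $x[e\to i],\,x[e\to j]$ gives, respectively,
$$\Delta_{e,i}(y)\le\Delta_{e,i}(x)\qquad\text{if }x\preceq y\text{ and }y_e=0,\tag{D}$$
$$\Delta_{e,i}(x)+\Delta_{e,j}(x)\ge0\qquad\text{if }x_e=0\text{ and }i\ne j\text{ in }[k].\tag{P}$$
Put $\kappa=0$ if $f$ is monotone. Otherwise put $\kappa=1$, and recall that $k\ge2$. In both cases $g_e(x)\ge0$, by monotonicity or by (P).

**Setup.** Let $o$ be an optimal labeling, with support $O$. We may assume $O\neq\emptyset$. Choose $e\in O$ maximizing $\Delta_{e,o_e}(\mathbf 0)$, and consider the run with seed $\mathbf 0[e\to o_e]$. Let $s$ be its result and $S$ the support of $s$. We show that $f(o)\le(2+\kappa)f(s)$.

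Name the elements $1,\dots,n$ in the order in which this run examines them. Thus $1\in O\cap S$ and $s_1=o_1$. Just before $t\ge 2$ is examined, the current labeling is $s^{<t}=(s_1,\dots,s_{t-1},0,\dots,0)$. Give every element, accepted or rejected, a nonnegative weight:
$$w_1=\Delta_{1,o_1}(\mathbf 0),\qquad w_t=g_t(s^{<t})\quad(t\ge2).$$
Each accepted element raises $f$ by its weight, so $f(s)=w(S)$. For $2\le t<u$, the greedy rule and (D) give $w_t/c_t\ge g_u(s^{<t})/c_u\ge w_u/c_u$. Hence
$$w_2/c_2\ \ge\ w_3/c_3\ \ge\ \cdots\ \ge\ w_n/c_n.\tag{1}$$

**Step 1: a telescoping sum, which does not involve costs.** Turn $o$ into $s$ by overwriting coordinates $2,\dots,n$ in order. Overwriting coordinate $t$ lowers $f$ by $\Delta_{t,o_t}(h^t)-\Delta_{t,s_t}(h^t)$, where
$$h^t=(s_1,\dots,s_{t-1},\,0,\,o_{t+1},\dots,o_n).$$
Since $\Delta_{t,0}=0$, summing over $t$ gives
$$f(o)-f(s)=\sum_{t\in O\setminus\{1\}}\Delta_{t,o_t}(h^t)\ -\sum_{t\in S\setminus\{1\}}\Delta_{t,s_t}(h^t).$$
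For $t\ge2$ we have three bounds.

- $\Delta_{t,i}(h^t)\le w_t$ for every $i\in[k]$. This follows from (D), since $s^{<t}\preceq h^t$.
- $\Delta_{t,i}(h^t)\ge-\kappa w_t$ for every $i\in[k]$. For $\kappa=0$ this is monotonicity. For $\kappa=1$, use (P) and the first bound for a label $j\ne i$.
- $\Delta_{t,o_t}(h^t)\le\Delta_{t,o_t}(\mathbf 0)\le w_1$ if $t\in O$. This follows from (D) and the choice of seed.

Therefore
$$f(o)-f(s)\ \le\ L+\kappa\,w(S),\qquad\text{where}\quad L=\sum_{t\in O\setminus\{1\}}\min\{w_t,w_1\}.\tag{2}$$

**Step 2: linear knapsack, which does not involve $f$.** We claim that $L\le w(S)$. This is clear if $O\subseteq S$. Otherwise let $z=\min(O\setminus S)$ and $T=\{t\in S:t<z\}$. Since $z$ was rejected, $c_z>0$ and $c(T)+c_z>B\ge c(O)$. Put $\rho=w_z/c_z\ge 0$.

Every $t\in O\setminus T$ has $t\ge z$, so $w_t\le\rho c_t$ by (1). Every $t\in T\setminus O$ has $1<t<z$, so $w_t\ge\rho c_t$. The elements of $O\cap T$ cancel, and so
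$$w(O)-w(T)\ \le\ \rho\,\bigl(c(O)-c(T)\bigr)\ \le\ \rho\,c_z\ =\ w_z.\tag{3}$$
In $L$, bound the term $t=z$ by $w_1$ and every other term by $w_t$. This gives
$$L\ \le\ w(O)-w_z\ \le\ w(T)\ \le\ w(S),$$
as claimed.

Substituting in (2), we obtain
$$f(o)-f(s)\ \le\ (1+\kappa)\,w(S).\tag{4}$$
Since $w(S)=f(s)$, we conclude that $f(o)\le(2+\kappa)f(s)$. ∎

## 4. Two by-products

The proof of Theorem 1 is complete. The same two steps also give two further statements from [1].

Discard all elements that cost more than $B$, and let $M\le\mathrm{OPT}$ be the largest value of a seed. If there is no seed, or if $M=0$, then $\mathrm{OPT}=0$ by (D). So assume $M>0$.

**Corollary 2** (Greedy+Singleton [1, Proposition 5.1]). *Let $s$ be the result of a single greedy run started from $\mathbf 0$. Then $\max\{f(s),M\}\ge\mathrm{OPT}/(3+\kappa)$.*

*Proof.* Put $w_t=g_t(s^{<t})$ for all $t\ge1$, so that (1) now includes $t=1$. Carry out Step 1 on all $n$ coordinates, with $M$ as the upper bound on $\Delta_{t,o_t}(\mathbf 0)$. This gives
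$$f(o)-f(s)\le\sum_{t\in O}\min\{w_t,M\}+\kappa\,w(S).$$
The sum is at most $w(S)+M$. This is clear if $O\subseteq S$, and otherwise it follows from (3), which holds as before. Hence $\mathrm{OPT}\le(2+\kappa)f(s)+M$. ∎

Wang also notes, without details, that the thresholding technique of [15] reduces the number of queries to $\tilde O(n^2k^2)$ at a loss of $\varepsilon$. We prove this bound using approximate lazy evaluation, a standard device [16, 17].

**Corollary 3.** *For $0<\varepsilon<1/3$, the ratio $\frac1{2+\kappa}-\varepsilon$ can be achieved deterministically with $O(n^2k^2\varepsilon^{-1}\log(n/\varepsilon))$ queries.*

*Proof.* Let $\delta=\varepsilon M/n$. In each run, store a number $b_e$ for every unexamined element, initially $b_e=M$. Repeatedly take an unexamined $e$ maximizing $b_e/c_e$, and compute $g_e(x)$ with $O(k)$ queries.

- If $b_e\le(1+\varepsilon)g_e(x)+\delta$, examine $e$, accepting or rejecting it as before.
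- Otherwise reset $b_e$ to $g_e(x)$ and leave $e$ unexamined.

A reset happens only when $b_e>\delta$, and it shrinks $b_e$ by a factor of at least $1+\varepsilon$. So each element is taken $O(\varepsilon^{-1}\log(n/\varepsilon))$ times per run. This gives the query bound.

Choose the seed, the numbering and $w_1$ as in Section 3. For $t\ge2$, let $w_t$ be the value of $b_t$ when $t$ is examined. Then $w_t\ge g_t(s^{<t})$ by (D). Also (1) holds, because the stored numbers never increase. Steps 1 and 2 use nothing else about $w_2,\dots,w_n$, so (4) still holds.

Summing the test over the accepted elements gives $w(S)\le(1+\varepsilon)f(s)+\varepsilon\,\mathrm{OPT}$. With (4), this yields
$$\frac{f(s)}{\mathrm{OPT}}\ge\frac{1-\varepsilon}{2+\varepsilon}\ge\frac12-\varepsilon\quad(\kappa=0),\qquad
\frac{f(s)}{\mathrm{OPT}}\ge\frac{1-2\varepsilon}{3+2\varepsilon}\ge\frac13-\varepsilon\quad(\kappa=1).$$
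∎

## References

1. C. Wang. A 1/2-approximation for budgeted $k$-submodular maximization. arXiv:2507.12875, 2025.
2. J. Ward and S. Živný. Maximizing $k$-submodular functions and beyond. *ACM Transactions on Algorithms* 12(4), 2016.
3. Z. Tang, C. Wang and H. Chan. On maximizing a monotone $k$-submodular function under a knapsack constraint. *Operations Research Letters* 50(1), 2022.
4. H. Xiao, Q. Liu, Y. Zhou and M. Li. Approximation algorithms for $k$-submodular maximization subject to a knapsack constraint. arXiv:2306.14520, 2023.
5. H. Zhou, L. Huang and B. Wang. Improved approximation algorithms for $k$-submodular maximization via multilinear extension. *ICLR*, 2025.
6. S. Iwata, S. Tanigawa and Y. Yoshida. Improved approximation algorithms for $k$-submodular function maximization. *SODA*, 2016.
7. Siyuan Chen. A tight oracle threshold for $k$-submodular maximization. arXiv:2610.26677, 2026.
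8. Siyuan Chen, Shengminjie Chen, S. Gao, Z. Jiang, C. Wang and W. Yang. Beyond 1/3-approximation: random greedy for constrained $k$-submodular maximization. arXiv:2609.15677, 2026.
9. Siyuan Chen, S. Gao, Z. Jiang and W. Yang. A combinatorial $(1/2-\varepsilon)$-approximation for $k$-submodular maximization under multiple knapsacks. arXiv:2610.24505, 2026.
10. N. Buchbinder, M. Feldman, J. Naor and R. Schwartz. A tight linear time (1/2)-approximation for unconstrained submodular maximization. *SIAM Journal on Computing* 44(5), 2015.
11. G. B. Dantzig. Discrete-variable extremum problems. *Operations Research* 5(2), 1957.
12. S. Sahni. Approximate algorithms for the 0/1 knapsack problem. *Journal of the ACM* 22(1), 1975.
13. A. Chakrabarti and S. Kale. Submodular maximization meets streaming: matchings, matroids, and more. *Mathematical Programming* 154, 2015.
14. A. Ene and H. L. Nguyen. Streaming algorithm for monotone $k$-submodular maximization with cardinality constraints. *ICML*, 2022.
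15. A. Badanidiyuru and J. Vondrák. Fast algorithms for maximizing submodular functions. *SODA*, 2014.
16. M. Minoux. Accelerated greedy algorithms for maximizing submodular set functions. In *Optimization Techniques*, Springer, 1978.
17. A. Ene and H. L. Nguyen. A nearly-linear time algorithm for submodular maximization with a knapsack constraint. *ICALP*, 2019.
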